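\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
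\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uG}{\underline{G}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\zb}{[\![z]\!]}
\newcommand{\yb}{[\![y]\!]}
\newcommand{\zp}{(\!(z)\!)}

\begin{document}

\title[Imai's theorem for $A$-motives]{An elementary proof of Imai's theorem for $A$-motives in cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okumura proved that, in odd characteristic, a rank-two $A$-motive over a local field with good reduction and no integral weights has finite torsion over a $z$-adic cyclotomic tower, under a mild condition on $z$.
We give a short proof by factoring power series. It needs no Hodge--Pink theory, no complex multiplication and no class field theory.
The proof works in every rank. In particular, Okumura's statement holds in all ranks less than the characteristic $p$, and for Drinfeld modules of all ranks that are not powers of $p$.
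\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
An abelian variety over a finite extension $K$ of $\bQ_p$ has finitely many $K$-rational torsion points.
Imai \cite{Ima75} showed that this remains true over $K(\mu_{p^\infty})$ when the reduction is potentially good.
Kubo and Taguchi \cite{KT13} later allowed the $p$-power roots of all elements of $K$ to be adjoined, and Ozeki \cite{Oze20} treated certain Lubin--Tate towers.

A function field version, for $A$-motives of rank two in odd characteristic, is due to Okumura \cite{Oku25}.
Its proof, the only one we know of, goes through equal characteristic crystalline representations.
It relies on the full faithfulness of the Tate module functor for local shtukas \cite{HK20}, on the equivalence between local shtukas and weakly admissible Hodge--Pink structures \cite{GL11,Har11}, on the theory of local shtukas with complex multiplication \cite{HS20}, and on local class field theory.

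In this note we replace these four tools by one direct argument, which rests on Weierstrass preparation and unique factorization for power series over a discrete valuation ring.
The argument also removes the restriction to rank two discussed in \cite[Remark 1.3]{Oku25}.

\subsection{Notation}
We keep the setting of \cite{Oku25}.
Thus $Q$ is a global function field of characteristic $p$ with constant field $\bF_q$, and $A\subset Q$ is the ring of functions regular away from a fixed place $\infty$.
A non-zero prime $\frl$ of $A$ has residue field $\bF_\frl$, degree $\deg\frl=[\bF_\frl:\bF_q]$, valuation $\ord_\frl$ and completions $A_\frl\subset Q_\frl$.
We fix an extension $|\cdot|$ to $Q^\alg$ of the normalized absolute value at $\infty$.

The base is a local field $L\supset\bF_q$ with an injective $\bF_q$-algebra homomorphism $\gamma\colon A\to R$ into its valuation ring.
We view the finite residue field $k$ also as a subfield of $R$, and we let $\frp$ be the kernel of $A\to k$.
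Choose $z\in Q$ with $\ord_\frp(z)=1$, and put
\[
\hat q=\#\bF_\frp,\qquad f=[k:\bF_\frp],\qquad \zeta=\gamma(z).
\]
Then $A_\frp=\bF_\frp\zb$, and $\gamma$ identifies $Q_\frp$ with a subfield $F=\bF_\frp(\!(\zeta)\!)$ over which $L$ is finite.

We write $\cG_K$ for the absolute Galois group of a field $K$, and $\|\cdot\|$ for the absolute value of $L^\alg$.
A bar denotes reduction modulo the maximal ideal of a valuation ring.
The automorphism $\lambda\mapsto\lambda^{\hat q}$ of $L^\alg$ is denoted by $\hs$.
Both $\hs$ and Galois groups act on power series through their coefficients.
If $U$ is a vector or a matrix and $s$ is a power of $p$, then $U^{(s)}$ is obtained by raising each entry of $U$ to the $s$-th power.

\subsection{The $z$-adic cyclotomic tower}
Choose $\ell_n\in F^\sep$ with $\ell_0^{\hat q-1}=-\zeta$ and $\ell_n^{\hat q}+\zeta\ell_n=\ell_{n-1}$ for $n\geq1$, and put
\[
F_\infty=F(\ell_0,\ell_1,\dots),\qquad L_\infty=LF_\infty,\qquad \Gamma=\Gal(L_\infty/L).
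\]
The series $\ell=\sum_{n\geq0}\ell_nz^n\in F_\infty\zb^\times$ satisfies
\begin{equation}\label{eq.ell}
\hs(\ell)=(z-\zeta)\ell .
\end{equation}
For $g\in\cG_F$ the quotient $g(\ell)/\ell$ is therefore fixed by $\hs$, so it lies in $A_\frp^\times$.
Hence $F_\infty/F$ is abelian, and so is $\Gamma$.
The equations for the $\ell_n$ are successively Eisenstein, so $F_\infty/F$ is totally ramified.
As $L_\infty/F_\infty$ is finite, the residue field $k_\infty$ of $L_\infty$ is finite.
We write $R_\infty$ for the valuation ring of $L_\infty$.

By the product formula,
\begin{equation}\label{eq.kappa}
|z|=\hat q^{\,\kappa},\qquad\text{where}\quad
\kappa=1+\frac{1}{\deg\frp}\sum_{\frl\neq\frp}\deg\frl\,\ord_\frl(z).
\end{equation}
In these terms, \cite[Condition 1.1]{Oku25} reads as follows.

\begin{condition}\label{cond}
The rational number $\kappa$ is an integer.
\end{condition}

\subsection{Main theorem}
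An $A$-motive $\uM$ over $L$ has $\frl$-adic realizations $\check T_\frl\uM\subset\check V_\frl\uM$ and, if its reduction is good, weights; see \S2.
Put $\check T\uM=\prod_\frl\check T_\frl\uM$ and $\check V\uM=\prod_\frl\check V_\frl\uM$.
The theorem to be reproved is the following.

\begin{theorem}[{Okumura \cite[Theorem 1.2]{Oku25}}]\label{thm.oku}
Suppose that $p\neq2$ and that Condition \ref{cond} holds.
If an $A$-motive $\uM$ over $L$ has rank two, good reduction and no weight in $\bZ$, then $(\check V\uM/\check T\uM)^{\cG_{L_\infty}}$ is finite.
\end{theorem}

We prove it in a form that makes no assumption on $p$, on $z$ or on the rank.

\begin{theorem}\label{thm.main}
Let $\uM$ be an $A$-motive over $L$ of rank $r\geq1$ with good reduction, and let $m$ be the largest of the numbers $1,p,p^2,\dots$ that does not exceed $r$.
If no weight of $\uM$ lies in $\frac{\kappa}{m}\bZ$, then $(\check V\uM/\check T\uM)^{\cG_{L_\infty}}$ is finite.
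\end{theorem}

If $r<p$ and Condition \ref{cond} holds, then $m=1$ and $\frac{\kappa}{m}\bZ\subset\bZ$.
So Theorem \ref{thm.main} contains Theorem \ref{thm.oku}.
The consequence for abelian Anderson $A$-modules is Corollary \ref{cor}.

The difficulty lies at the prime $\frp$, and our strategy there is as follows.
A vector of $\check V_\frp\uM$ fixed by $\cG_{L_\infty}$ is a solution $v\in L_\infty\zp^r$ of an equation $\Phi\,\hs(v)=v$.
After extending the coefficients, we may take $v$ to be an eigenvector of $\Gamma$.
We write $v$ as a single power series times a vector defined over $R$.
A Galois symmetry of the zeros then shows, when $m=1$, that this series is essentially a power of $\ell$.
Dividing $v$ by that power and reducing, we get an eigenvector of Frobenius whose eigenvalue is a power of $z$. The hypothesis on weights forbids this.

\begin{remark}
Several ideas here are not new.
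Treating $\frp$ apart from the other primes and concluding by weights is the plan of \cite{KT13,Oze20,Oku25}.
That invariance under conjugation forces the exponents of a character to be equal is the idea behind \cite[Lemma 2.5]{Oze20} and \cite[Lemma 4.4]{Oku25}, where it is carried out with the reciprocity map; see also \cite[Lemma 3.5]{KT13}.
The module $N$ in \S3 is a rank-one analogue of the maximal integral submodule that Fontaine attaches to an \'etale $\varphi$-module \cite[\S B.1]{Fon90}.
What we add is the observation that a generator of $N$ gives both the factorization of $v$ and the symmetry, so that no classification of characters is needed.
\end{remark}

\subsection{Organization}
In \S2 we recall the definitions and put the $\frp$-adic realization in matrix form.
In \S3 we prove the key lemma.
In \S4 we deduce the results and give an example.

\section{$A$-motives}

This section contains only standard material; see \cite{And86,Har19,HK20}.

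\subsection{Definitions}
For an $R$-algebra $\Lambda$, let $\sigma$ be the endomorphism $a\otimes\lambda\mapsto a\otimes\lambda^q$ of $A_\Lambda=A\otimes_{\bF_q}\Lambda$.
Let $J\subset A_\Lambda$ be the ideal generated by all $a\otimes1-1\otimes\gamma(a)$.
An \emph{$A$-motive} $\uM$ of rank $r$ over $\Lambda$ is a projective $A_\Lambda$-module $M$ of rank $r$ with an isomorphism from $\sigma^*M$ to $M$ over $\Spec A_\Lambda\smallsetminus V(J)$.
We write $\tau$ for the corresponding $\sigma$-semilinear map.
For $\Lambda=L$ the realizations are
\[
\check T_\frl\uM=\varprojlim_n\,(M/\frl^nM\otimes_LL^\sep)^{\tau=1},\qquad
\check V_\frl\uM=\check T_\frl\uM\otimes_{A_\frl}Q_\frl .
\]
The module $\check T_\frl\uM$ is free of rank $r$ over $A_\frl$, and its quotient modulo $\frl^n$ is the $n$-th term of the limit.

\subsection{Good reduction and weights}
From now on $\uM$ is an $A$-motive of rank $r$ over $L$ with \emph{good reduction}, that is, the base change of an $A$-motive $(\cM,\tau)$ over $R$.
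Let $A'\subset Q$ be the ring of functions regular away from $\frp$ and $\infty$.
Then $\tau^{[k:\bF_q]}$ is a linear automorphism of the projective module $\cM\otimes_{A_R}(A'\otimes_{\bF_q}k)$.
It commutes with $\tau$, so its characteristic polynomial $P(X)$ is fixed by $\sigma$ and lies in $A'[X]$.
The \emph{weights} $w_1,\dots,w_r$ of $\uM$ are defined by
\[
P(X)=\prod_{i=1}^r(X-\alpha_i),\qquad |\alpha_i|=(\#k)^{w_i}=\hat q^{\,fw_i}.
\]

The matrix in the next lemma describes the local shtuka of $\uM$; cf.\ \cite[Example 3.2.2]{HK20}.

\begin{lemma}\label{lem.matrix}
There is a matrix $\Phi\in\GL_r(R\zb[\frac1{z-\zeta}])$, with reduction $\bar\Phi\in\GL_r(k\zp)$, such that
\begin{itemize}
\item[(1)] $\check T_\frp\uM$ embeds in $\{v\in L^\sep\zb^r:\Phi\,\hs(v)=v\}$ as an $A_\frp[\cG_L]$-module;
\item[(2)] $P(X)$ is the characteristic polynomial of $\Pi=\bar\Phi\,\hs(\bar\Phi)\cdots\hs^{f-1}(\bar\Phi)$.
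\end{itemize}
\end{lemma}

\begin{proof}
Put $d=\deg\frp$.
The $\frp$-adic completion $(\bF_\frp\otimes_{\bF_q}R)\zb$ of $A_R$ is a product of $d$ copies of $R\zb$, indexed by the $\bF_q$-embeddings $\bF_\frp\to R$.
The map $\sigma$ permutes them cyclically, and $\sigma^d=\hs$.
The ideal $J$ generates $(z-\zeta)$ in the factor indexed by $\gamma$ and the unit ideal in the others.
Let $\Phi$ be the matrix of $\tau^d$ on the $\gamma$-component of the completion of $\cM$.
A $\tau$-invariant element is determined by its $\gamma$-component, which gives (1).
Since $\tau^{[k:\bF_q]}=(\tau^d)^f$, we get (2).
\end{proof}

\section{Frobenius equations over the cyclotomic tower}

\subsection{Integrality of solutions}
We use the following familiar estimate at all primes.

\begin{lemma}\label{lem.int}
Let $s>1$ be a power of $p$, let $B$ be a square matrix over $R$, and let $v$ be a vector over $L_\infty$ with $v^{(s)}=Bv$.
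Then $v$ has entries in $R_\infty$.
If moreover $B$ is invertible over $R$ and $v\neq0$, then $\bar v\neq0$.
\end{lemma}

\begin{proof}
For the maximum norm we have $\|v\|^s=\|Bv\|\leq\|v\|$, with equality if $B$ is invertible over $R$.
\end{proof}

\subsection{The key lemma}

\begin{lemma}\label{lem.key}
Let $\Phi\in\GL_r(R\zb[\frac1{z-\zeta}])$.
Let $W\subset L_\infty\zp^r$ be a non-zero, finite-dimensional, $\Gamma$-stable $Q_\frp$-space of solutions of
\begin{equation}\label{eq.main}
\Phi\,\hs(v)=v .
\end{equation}
Suppose that the eigenvalues of every $g\in\Gamma$ on $W$ are separable over $Q_\frp$.
Then there are a finite extension $k'/k$, an integer $n$ and a non-zero $v'\in k'\zp^r$ such that $\bar\Phi\,\hs(v')=z^nv'$.
\end{lemma}

\begin{proof}
\emph{Step 1: an integral eigenvector.}
Since $\Gamma$ is abelian, it has a common eigenvector $v\in W\otimes_{Q_\frp}E$ for some finite separable extension $E/Q_\frp$.
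Write $\cO_E=\bF\yb$ for the valuation ring of $E$.
We are free to replace $L$ by a finite extension, so we assume that $L/F$ is normal and that $\bF$ embeds in $k$.
For a $k$-algebra $\Lambda$ put
\[
\Lambda_E=\Lambda\zb\otimes_{A_\frp}\cO_E=(\Lambda\otimes_{\bF_\frp}\bF)\yb=\prod_\iota\Lambda\yb,
\]
where $\iota$ runs over the $\bF_\frp$-embeddings $\bF\to k$.
We work in the rings
\[
S=R_E\ \subset\ S_\infty=(R_\infty)_E\ \subset\ (L_\infty)_E .
\]
The map $\hs$ and the groups $\Gamma$ and $\cH=\Aut(L^\alg/F)$ act $\cO_E$-linearly on these rings through $\Lambda$.
The factors indexed by $\iota$ are preserved by $\Gamma$ and permuted transitively by $\hs$.
\emph{The three actions commute with one another.}
For $\hs$ this is clear.
For $g\in\Gamma$ and $h\in\cH$, the automorphisms $hgh^{-1}$ and $g$ of $L_\infty$ are both trivial on $L$, and they agree on $F_\infty$ because $F_\infty/F$ is abelian.

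After multiplying by a power of $z$ we have $v\in(L_\infty)_E^r$.
By \eqref{eq.ell}, the vector $\ell^jv$ is an eigenvector of $\Gamma$ that solves \eqref{eq.main} for the matrix $(z-\zeta)^{-j}\Phi$.
This change of $\Phi$ only shifts $n$ in the conclusion.
Taking $j$ large, we may thus assume that $\Phi^{-1}$ has entries in $R\zb$.

Lemma \ref{lem.int} also applies to equations $\hs(v)=Bv$ with $B$ over $S$ and $v$ over $(L_\infty)_E$: reduce modulo $y^i$ for each $i$, and take coordinates in an $\bF_\frp$-basis of $\cO_E/y^i\cO_E$.
With $B=\Phi^{-1}$ it gives $v\in S_\infty^r$.
Every $\iota$-component of $v$ is non-zero, by \eqref{eq.main} and the transitivity of $\hs$.
Finally, write $g(v)=\eta(g)v$ for $g\in\Gamma$.
Then $\eta(g)\in\cO_E^\times$, because $g$ preserves $y$-adic orders.

\medskip
\emph{Step 2: the eigenspace is free of rank one.}
The entries of $v$ lie in the $S$-module
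\[
N=\{u\in S_\infty: g(u)=\eta(g)u\ \text{ for all } g\in\Gamma\}.
\]
We claim that $N=Su$ for some $u$ whose components are all non-zero.

Consider one component $N_\iota\subset R_\infty\yb$.
It is non-zero, and $N_\iota\cap yR_\infty\yb=yN_\iota$.
Hence some element of $N_\iota$ has non-zero constant term.
The ratio of two such constant terms is fixed by $\Gamma$, so it lies in the discretely valued field $L$.
We can therefore choose $u_\iota\in N_\iota$ whose constant term has the largest possible absolute value.
Then $N_\iota=Ru_\iota+yN_\iota$, and iterating gives $N_\iota=R\yb u_\iota$.
This proves the claim.

Since the actions commute, $\hs(N)\subset N$ and $h(N)=N$ for $h\in\cH$.
So $\hs(u)=au$ for a non-zero-divisor $a\in S$, and $h(u)=e_hu$ with $e_h\in S^\times$.
Applying $h$ to the first equation gives $\hs(e_h)a=h(a)e_h$. Therefore
\begin{equation}\label{eq.sym}
h(a)\in S^\times a\qquad\text{for all }h\in\cH.
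\end{equation}

\medskip
\emph{Step 3: factoring $v$.}
Call a vector in $S^r$ \emph{primitive} if no height-one prime of $S$ contains all its entries.
Since $R\yb$ is local of dimension two, this means that the ideal generated by the entries contains a power of $z$ and a power of $\zeta$.
In particular, $\hs$ preserves primitivity.

By Step 2 and unique factorization in $R\yb$, we can write $v=cu\,v_0$, where $c\in S$ is a non-zero-divisor and $v_0\in S^r$ is primitive.
Put $b=a\,\hs(c)/c$, an invertible element of the total ring of fractions of $S$. Then
\begin{equation}\label{eq.b}
\hs(cu)=b\,cu\qquad\text{and}\qquad b\,\Phi\,\hs(v_0)=v_0 .
\end{equation}
At a height-one prime of $S$ not containing $z-\zeta$, the matrix $\Phi$ is invertible and the vectors $v_0$ and $\hs(v_0)$ are unimodular. So $b$ is a unit there.
Thus each component of $b$ is a unit times a product of integral powers of the prime factors of $z-\zeta$.

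\medskip
\emph{Step 4: $b$ is a unit times a power of $z-\zeta$.}
By a \emph{point} we mean a pair $x=(\iota,\xi)$ with $\xi\in L^\alg$ and $\|\xi\|<1$.
We identify it with the homomorphism
\[
x\colon\cO_E\to L^\alg,\qquad \sum_j\lambda_jy^j\mapsto\sum_j\iota(\lambda_j)\xi^j .
\]
For an invertible element $\beta$ of the total ring of fractions of $S$, let $\ord_x\beta$ be the order of its $\iota$-component at $y=\xi$.
By Weierstrass preparation, this is zero for all but finitely many $x$.
If $s=\hs$ or $s\in\cH$, then $s$ permutes the points by composition, and $\ord_{sx}s(\beta)=\ord_x\beta$.

Let $Z$ be the set of zeros of $z-\zeta$.
It consists of the points with $x(z)=\zeta$, that is, of the embeddings of $E$ in $L^\alg$ that extend $\gamma$.
It has three properties.
\begin{itemize}
\item[(i)] The group $\cH$ acts transitively on $Z$, as any two such embeddings are conjugate over $F$.
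\item[(ii)] Each $x\in Z$ is a simple zero of $z-\zeta$. Indeed, $z$ is not a $p$-th power in the separable extension $E$ of $Q_\frp$. So $dz/dy\neq0$, and hence $x(dz/dy)\neq0$.
\item[(iii)] For $x\in Z$, the points $\hs^ix$ $(i\in\bZ)$ are distinct and only $x$ lies in $Z$, because $(\hs^ix)(z)=\zeta^{\hat q^i}$.
\end{itemize}
By Step 3, the zeros and poles of $b$ lie in $Z$.
So for $x\in Z$, property (iii) gives
\[
\ord_xb=\sum_{i\in\bZ}\ord_{\hs^ix}b=\sum_{i\in\bZ}\ord_{\hs^ix}a ,
\]
where the second equality holds because the contributions of $\hs(c)$ and $c$ cancel.
By \eqref{eq.sym}, the last sum does not change when $x$ is replaced by $hx$ with $h\in\cH$.
By (i), there is thus an integer $n$ with $\ord_xb=-n$ for all $x\in Z$.
The prime factors of $z-\zeta$ in $R\yb$ are distinguished polynomials up to units, since $z-\zeta$ has non-zero reduction.
Hence Step 3 and (ii) give
\begin{equation}\label{eq.unit}
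b=\varepsilon\,(z-\zeta)^{-n}\qquad\text{with }\varepsilon\in S^\times .
\end{equation}

\medskip
\emph{Step 5: reduction.}
Put $t=\ell^ncu\in(L_\infty)_E$.
By \eqref{eq.ell}, \eqref{eq.b} and \eqref{eq.unit} we have $\hs(t)=\varepsilon t$.
Lemma \ref{lem.int}, applied as in Step 1, shows that $t\in S_\infty$ and $\bar t\neq0$.
Every component of $\bar v_0$ is non-zero because $v_0$ is primitive.
Hence $v_1=\ell^nv=tv_0$ lies in $S_\infty^r$, and $\bar v_1\neq0$.
Reducing the equation $\Phi\,\hs(v_1)=(z-\zeta)^nv_1$ gives
\[
\bar\Phi\,\hs(\bar v_1)=z^n\bar v_1\qquad\text{in }k_\infty\zp^r\otimes_{Q_\frp}E .
\]
Take $k'=k_\infty$, and take for $v'$ a non-zero coordinate of $\bar v_1$ with respect to a $Q_\frp$-basis of $E$.
\end{proof}

\section{Finiteness of torsion points}

\subsection{Proof of the results}
We abbreviate $T_\frl=\check T_\frl\uM$ and $V_\frl=\check V_\frl\uM$.
The first statement is a case of \cite[Proposition 4.6]{Oku25}, which we prove directly.

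\begin{proposition}\label{prop.l}
If no weight of $\uM$ is zero, then $\prod_{\frl\neq\frp}(V_\frl/T_\frl)^{\cG_{L_\infty}}$ is finite.
\end{proposition}

\begin{proof}
The element $\delta=\prod_i(1-\alpha_i^{[k_\infty:k]})$ of $A'$ is non-zero, since $|\alpha_i|\neq1$ for all $i$.
Let $\frl\neq\frp$ and $n\geq1$, and put $\cM_n=\cM/\frl^n\cM$.
This is a finite free $R$-module.
The matrix of $\tau$ on it is invertible over $R$, because $J+\frl^nA_R=A_R$.
The $\frl^n$-torsion of $(V_\frl/T_\frl)^{\cG_{L_\infty}}$ is isomorphic to
\[
(T_\frl/\frl^nT_\frl)^{\cG_{L_\infty}}=(\cM_n\otimes_RL_\infty)^{\tau=1}.
\]
By Lemma \ref{lem.int}, reduction embeds this $A/\frl^n$-module in $(\cM_n\otimes_Rk_\infty)^{\tau=1}$.
The latter is fixed by the linear map $\tau^{[k_\infty:\bF_q]}$, so it is killed by $\delta$ by the Cayley--Hamilton theorem.
Hence $(V_\frl/T_\frl)^{\cG_{L_\infty}}\subset\delta^{-1}T_\frl/T_\frl$.
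This group is finite, and it is zero for almost all $\frl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
No weight is zero, so Proposition \ref{prop.l} leaves only the prime $\frp$.
Suppose that $(V_\frp/T_\frp)^{\cG_{L_\infty}}$ is infinite.
Then for arbitrarily large $j$ the compact set $T_\frp\smallsetminus zT_\frp$ contains a vector fixed by $\cG_{L_\infty}$ modulo $z^jT_\frp$.
A limit point of these vectors is a non-zero element of $V_\frp^{\cG_{L_\infty}}$.

By Lemma \ref{lem.matrix}(1), a basis of $V_\frp^{\cG_{L_\infty}}$ forms the columns of a matrix $U$ over $L_\infty\zp$ such that
\[
\Phi\,\hs(U)=U\qquad\text{and}\qquad g(U)=U\rho(g)\quad(g\in\Gamma),
\]
where $\rho(g)$ is a square matrix over $Q_\frp$ of size at most $r$.
The same equations hold for $\Phi^{(m)}$, $U^{(m)}$ and $\rho(g)^{(m)}$, since raising to the $m$-th power is a ring homomorphism commuting with $\hs$ and $\Gamma$.
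(For Theorem \ref{thm.oku} we have $m=1$, and these exponents can be ignored.)
An eigenvalue of $\rho(g)$ has degree at most $r$ over $Q_\frp$, so its inseparable degree divides $m$.
The eigenvalues of $\rho(g)^{(m)}$ are the $m$-th powers of those of $\rho(g)$, and are therefore separable over $Q_\frp$.

We apply Lemma \ref{lem.key} to $\Phi^{(m)}$ and the span of the columns of $U^{(m)}$.
It gives a non-zero $v'\in k'\zp^r$ with $\bar\Phi^{(m)}\hs(v')=z^nv'$.
Put $e=[k':k]$. Iterating this equation $ef$ times, we obtain
\[
(\Pi^{(m)})^e\,v'=z^{nef}v' .
\]
By Lemma \ref{lem.matrix}(2), it follows that $\alpha_i^{me}=z^{nef}$ for some $i$.
Taking absolute values and using \eqref{eq.kappa}, we find $w_i=n\kappa/m$, contrary to the hypothesis.
\end{proof}

This proves Theorem \ref{thm.oku} as well.
The next statement extends \cite[Corollary 1.4]{Oku25} and is deduced in the same way.

\begin{corollary}\label{cor}
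Assume Condition \ref{cond}.
Let $\uG$ be an abelian Anderson $A$-module of rank $r$ over $L$, and let $m$ be as in Theorem \ref{thm.main}.
If the $A$-motive $\uM(\uG)$ has good reduction and no weight in $\frac1m\bZ$, then $\uG(L_\infty)_\tor$ is finite.
This applies to every Drinfeld $A$-module with good reduction whose rank is not one of $1,p,p^2,\dots$.
\end{corollary}

\begin{proof}
Let $\uM$ be the dual of $\uM(\uG)$.
It has good reduction, and its weights are the negatives of those of $\uM(\uG)$.
The $\frl$-primary torsion of $\uG(L^\sep)$ is $\cG_L$-isomorphic to $\check V_\frl\uM/\check T_\frl\uM$ (see \cite[\S1.8]{And86} and \cite[\S6]{Har19}), so Theorem \ref{thm.main} applies.
For a Drinfeld module of rank $r$ with good reduction, all weights of $\uM(\uG)$ equal $1/r$ by \cite[Theorem 4.12.8]{Gos96}.
This number lies in $\frac1m\bZ$ only if $r$ divides $m$.
\end{proof}

\subsection{Drinfeld modules with infinite $L_\infty$-valued torsion}
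None of the ranks excluded in Corollary \ref{cor} can be allowed.
For $r=p$, the construction below is that of \cite[Example 4.12]{Oku25}.

\begin{example}
Let $A=\bF_q[z]$ and $\frp=(z)$, let $r\in\{1,p,p^2,\dots\}$, and let $L=F(\zeta^{1/r})$.
Letting $z$ act by the $r$-th iterate of $\psi(X)=\zeta^{1/r}X+X^q$ defines a Drinfeld $A$-module $\uG$ of rank $r$ over $L$ with good reduction.
We have $\psi(\ell_0^{1/r})=0$ and $\psi(\ell_n^{1/r})=\ell_{n-1}^{1/r}$ for $n\geq1$.
So the elements $\ell_n^{1/r}$ are distinct torsion points of $\uG$.
They are separable over $L$ and purely inseparable over $L_\infty$, so they lie in $L_\infty$.
Hence $\uG(L_\infty)_\tor$ is infinite.
\end{example}

\end{document}
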